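\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\starsoc}{{}^*\!\operatorname{soc}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Socle degrees of local cohomology]{Socle degrees of top local cohomology modules of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Noetherian local ring of dimension $d\ge2$, let $R=T[x_1,\dots,x_n]$ and $I=(x_1,\dots,x_n)$, and let $f\in R$ be a form of degree $p$ whose coefficients are a system of parameters. Marley and Vassilev proved that $H^n_I(R/fR)$ has an infinite dimensional socle. We show that the socle is nonzero in every degree of an arithmetic progression which starts at $-n$ and has difference at most $p$. This bound is best possible. We also estimate the growth of the socle when the coefficients only generate an ideal primary to the maximal ideal, and for $n=2$ we find its exact order.
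\end{abstract}

\maketitle

\section{Introduction}

Among Huneke's problems on local cohomology \cite{Hu} is that of recognizing the Artinian local cohomology modules. A module supported at the maximal ideal fails to be Artinian exactly when its socle is infinite dimensional, and Hartshorne \cite{Ha} showed that this happens for $H^2_{(x,y)}(k[[u,v]][x,y]/(ux+vy))$. Marley and Vassilev \cite{MV} extended his example as follows. Let $(T,m)$ be a local ring of dimension at least two, $R=T[x_1,\dots,x_n]$ and $I=(x_1,\dots,x_n)$. If the coefficients of a form $f\in R$ are a system of parameters for $T$, then the {\it $^*$socle} of $H^n_I(R/fR)$, that is, the submodule killed by $m+I$, is infinite dimensional.

Hellus and St\"uckrad \cite{HS} later proved a non-Artinianness theorem for certain nonhomogeneous hypersurfaces in power series rings. More recently, Ma \cite{Ma} found infinite dimensional socles over ramified regular local rings. Numerical invariants of the individual graded pieces have been studied in \cite{KS,BRS,Ra,HR,Ja}. In particular, Katzman and Sharp showed that the lengths of the pieces of $H^n_I(R/fR)$ need not be eventually polynomial. As far as we know, none of this work says how sparse the socle degrees in the theorem of \cite{MV} can be, or how fast the socle grows. The proof in \cite{MV} is by contradiction and gives no bound.

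Let $s(b)$ be the dimension of the part of the $^*$socle of $H^n_I(R/fR)$ lying in degrees $\ge -n-b$. Our main theorem is the following.

\begin{thm}\label{main}
Let $(T,m)$ be a Noetherian local ring of dimension $d\ge2$. Let $f\in R=T[x_1,\dots,x_n]$ be a form of degree $p$ whose nonzero coefficients are a system of parameters for $T$. Then there is an integer $e$, with $1\le e\le p$, such that the $^*$socle of $H^n_I(R/fR)$ is nonzero in each of the degrees
$$-n,\quad -n-e,\quad -n-2e,\quad\dots$$
In particular, $s(b)\ge 1+\lfloor b/p\rfloor$ for all $b\ge0$.
\end{thm}

For every $T$ and $p$ there is an $f$ for which only $e=p$ works. For $f=ux^p+vy^p$ over $k[[u,v]]$, the inequality is an equality for every $b$. The integer $e$ is read off from the monomials of $f$, and the proof is explicit.

\begin{ex}
Let $u,v,w$ be a system of parameters of any three-dimensional local ring, and let $f=ux^2y+vy^2z+wz^2x$. For every $a\ge0$, the class of $v^a/(x^{a+1}yz^{a+1})$ in $H^3_I(R/fR)$ is nonzero and is killed by $I$. So the $^*$socle is nonzero in every odd degree $\le-3$.
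\end{ex}

We then drop the assumption that the coefficients are parameters. We write $g(b)\asymp h(b)$ if $g(b)/h(b)$ lies between two positive constants for all large $b$.

\begin{thm}\label{general}
Let $(T,m)$ be a Noetherian local ring of dimension $d\ge2$. Let $f\in T[x_1,\dots,x_n]$ be any form of degree $p$ whose coefficients generate an $m$-primary ideal.
\begin{enumerate}[\rm(a)]
\item If $n=2$, then $s(b)\asymp b^{d-1}$.
\item If $d=2$, the gaps between consecutive degrees of the $^*$socle are bounded.
\item If $T$ is regular and contains $\mathbb Q$, and some coefficient of $f$ lies outside $m^2$, then these gaps are at most $p$.
\item In all cases there are constants $c,C>0$ such that
$$c\log b\le s(b)\le Cb^{n+d-3}\qquad\text{for } b\gg0.$$
\end{enumerate}
\end{thm}

The upper bound in (d) is attained. Part (a) suggests that $s(b)$ should always grow at least like $b^{d-1}$. We show that this is false, even under the hypotheses of Theorem \ref{main}. We also show that linear forms over singular rings can have arbitrarily large gaps, so the bound $p$ does not extend to the generality of Theorem \ref{general}. We have not been able to decide whether each $f$ as in Theorem \ref{general} has bounded gaps.

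We compute with inverse polynomials, as in \cite{Ka,KS,MV}. Lemma \ref{nonzero} adapts the reduction to two terms and the use of normalization in \cite{MV}. The main new ingredient is Lemma \ref{killed}, which produces elements killed by $I$ in the presence of all the terms of $f$. Lemma \ref{values} is a variant of McCoy's argument on zerodivisors in polynomial rings.

All rings are commutative and Noetherian. We refer to \cite{BS} for local cohomology.

\section{The Main Result}

We fix the following notation. The ring $(T,m,k)$ is local of dimension $d\ge2$. The ring $R=T[x_1,\dots,x_n]$ is graded by $\deg T=0$ and $\deg x_j=1$, and $I=R_+$ and $P=mR+I$. The element $f$ is a form of degree $p$, and its coefficients generate the ideal $C_f$. We always assume that $C_f$ is $m$-primary, which forces $n\ge2$ and $p\ge1$. Length is denoted by $\ell$. Put
$$F=H^n_I(R),\qquad H=H^n_I(R/fR)=F/fF,$$
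$$W=(0:_HI),\qquad S=\starsoc_R H=(0:_HP).$$
For a graded module $L$ we write $L_{[b]}=L_{-n-b}$. Let
$$\Sigma=\{b\ge0\mid S_{[b]}\ne0\}.$$

The $T$-module $F$ is free on the elements
$$[\alpha]=x_1^{-\alpha_1-1}\cdots x_n^{-\alpha_n-1},\qquad\alpha\in\NN^n.$$
We set $[\alpha]=0$ for $\alpha\in\ZZ^n\setminus\NN^n$. Then $x^\gamma[\alpha]=[\alpha-\gamma]$ for all $\gamma\in\NN^n$ and $\alpha\in\ZZ^n$. The rank of $F_{[b]}$ is $\rho(b)=\binom{b+n-1}{n-1}$.

Write
$$f=c_1x^{\mu_1}+\dots+c_rx^{\mu_r},$$
with nonzero $c_i\in T$ and distinct $\mu_i\in\NN^n$. Note that $r\ge d\ge2$. Let $\mu_i\vee\mu_{i'}$ denote the componentwise maximum. Number the terms so that
$$\omega=\mu_1\vee\mu_2\ \text{ is lexicographically least among the }\mu_i\vee\mu_{i'},\ i\ne i'.$$
Put $\delta_1=\omega-\mu_1$ and $\delta_2=\omega-\mu_2$. These vectors have disjoint supports and the same coordinate sum $e$, and $1\le e\le p$. For $a\ge0$, define
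$$\sigma_a=\text{the class of }c_1^a[a\delta_1]\text{ in }H_{[ae]}.$$

We prove the following more precise form of Theorem \ref{main}.

\begin{thm}\label{precise}
Assume that $\dim T/(c_3,\dots,c_r)=2$. Then $\sigma_a$ is a nonzero element of $W$, and $ae\in\Sigma$, for every $a\ge0$.
\end{thm}

\begin{rmk}
If the coefficients are a system of parameters, the hypothesis holds however the terms are numbered. So Theorem \ref{precise} contains Theorem \ref{main}. It also allows $f$ to have more than $d$ terms.
\end{rmk}

We need three lemmas. The first is standard; compare \cite{KS,MV}.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(a)]
\item If $g\in R$ is a form not in $mR$, then $gF=F$.
\item Each $H_{[b]}$, $b\ge0$, is a nonzero $T$-module of finite length.
\item We have $b\in\Sigma$ if and only if $W_{[b]}\ne0$. In particular, $0\in\Sigma$.
\item If $0\le b<b'$ and $\ann_TH_{[b]}\ne\ann_TH_{[b']}$, then $\Sigma$ meets the interval $(b,b']$.
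\end{enumerate}
\end{lem}

{\it Proof:} Up to a shift, $F/mF$ is the graded dual of the domain $k[x_1,\dots,x_n]$. So $g$ acts surjectively on it, and Nakayama's lemma in each degree gives (a).

By (a), $H$ vanishes after localizing at any nonmaximal prime of $T$. Also $H/mH=F/mF$, since $f\in mR$. This proves (b). Part (c) follows because $S_{[b]}$ is the $T$-socle of the finite length module $W_{[b]}$.

Suppose $j\ge1$ is not in $\Sigma$. Then $(x_1,\dots,x_n)$ embeds $H_{[j]}$ in $H_{[j-1]}^n$, while $x_1$ maps $H_{[j]}$ onto $H_{[j-1]}$. So these two modules have the same annihilator, and (d) follows. \qed

\medskip
The next lemma is the heart of the proof. It uses only the choice of $\omega$.

\begin{lem}\label{killed}
$I\sigma_a=0$ for all $a\ge0$.
\end{lem}

{\it Proof:} The case $a=0$ is clear. Fix $a\ge1$ and $j\in\{1,\dots,n\}$. Let $w=a\omega-\varepsilon_j$, where $\varepsilon_j$ is the $j$th unit vector. For $\beta\in\NN^r$ put $\mu(\beta)=\sum_i\beta_i\mu_i$. Define an additive map
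$$\phi:\ZZ[t_1,\dots,t_r]\to F,\qquad \phi(t^\beta)=c^\beta[w-\mu(\beta)].$$
Since $\phi(t_ig)=c_ix^{\mu_i}\phi(g)$, we have $\phi((t_1+\dots+t_r)g)=f\phi(g)$. Hence $\phi$ induces a map
$$\bar\phi:B=\ZZ[t_1,\dots,t_r]/(t_1+\dots+t_r)\to H,$$
and $\bar\phi(t_1^a)=x_j\sigma_a$. Let $U\subseteq B_a$ be spanned by the monomials $t^\beta$ of degree $a$ such that $\mu(\beta)_l>w_l$ for some $l$. Then $\bar\phi(U)=0$, so it suffices to show that $U=B_a$.

For $0\le l\le n$ let
$$\Lambda_l=\{i\mid \mu_{i,q}\le\omega_q\text{ for all }q\le l\},\qquad \mathfrak n_l=(t_i\mid i\notin\Lambda_l)B.$$
Each $\Lambda_l$ contains $1$ and $2$, and $0=\mathfrak n_0\subseteq\mathfrak n_1\subseteq\cdots$.

Let $l\ge1$. At most one $i\in\Lambda_{l-1}$ has $\mu_{i,l}<\omega_l$, because two such indices $i,i'$ would make $\mu_i\vee\mu_{i'}$ lexicographically smaller than $\omega$. Let $i_l$ be this index if it exists, and let $i_l=1$ otherwise. In both cases $i_l\in\Lambda_l$. Eliminating $t_{i_l}$, we obtain
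\begin{equation}\label{poly}
B/\mathfrak n_{l-1}=\ZZ[t_i\mid i\in\Lambda_{l-1},\ i\ne i_l],
\end{equation}
and every variable on the right has $\mu_{i,l}\ge\omega_l$.

The ideal $\mathfrak n_l/\mathfrak n_{l-1}$ is generated by those variables in \eqref{poly} that have $\mu_{i,l}>\omega_l$. Its degree $a$ part is therefore spanned by monomials with $\mu(\beta)_l>a\omega_l\ge w_l$. By induction, $(\mathfrak n_l)_a\subseteq U$ for all $l$.

Finally, take $l=j$ in \eqref{poly}. It shows that $(B/\mathfrak n_{j-1})_a$ is spanned by monomials with $\mu(\beta)_j\ge a\omega_j>w_j$. Hence $B_a=U$. \qed

\begin{lem}\label{nonzero}
If $T'=T/(c_3,\dots,c_r)$ has dimension two, then $\sigma_a\ne0$ for all $a\ge0$.
\end{lem}

{\it Proof:} The elements $c_1,c_2$ are a system of parameters for $T'$. For $i,j\ge-1$, let $\langle i,j\rangle\in H^2_m(T')$ be the \v Cech class of $1/(c_1^{i+1}c_2^{j+1})$. It is zero if $i=-1$ or $j=-1$.

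We first check that $\langle0,0\rangle\ne0$. Complete $T'$, factor out a prime of dimension two, and normalize. The result is a normal local ring of dimension two, in which $c_1,c_2$ is a regular sequence. The class of $1/(c_1c_2)$ is nonzero over that ring, and hence over $T'$.

Define a $T$-linear map $\psi:F\to H^2_m(T')$ by
$$\psi[i\delta_1+j\delta_2]=(-1)^j\langle i,j\rangle\qquad(i,j\ge0,\ i+j=a),$$
sending all other basis elements to zero. Since $\delta_1$ and $\delta_2$ are nonzero with disjoint supports, this is well defined. The formula also holds when $i$ or $j$ is $-1$, as both sides are then zero. For $\alpha\in\NN^n$ we have
$$\psi(f[\alpha])=c_1\psi[\alpha-\omega+\delta_1]+c_2\psi[\alpha-\omega+\delta_2].$$
Both terms vanish unless $\alpha-\omega=i\delta_1+j\delta_2$ with $i,j\ge-1$ and $i+j=a-1$. In that case their sum is
$$(-1)^j\bigl(c_1\langle i+1,j\rangle-c_2\langle i,j+1\rangle\bigr)=0.$$
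So $\psi$ factors through $H$. It sends $\sigma_a$ to $c_1^a\langle a,0\rangle=\langle0,0\rangle\ne0$. \qed

\medskip
{\it Proof of Theorem \ref{precise}:} By Lemmas \ref{killed} and \ref{nonzero}, $\sigma_a$ is a nonzero element of $W_{[ae]}$. Now apply Lemma \ref{basic}(c). \qed

\section{Arbitrary Coefficients}

In this section we assume only that $C_f$ is $m$-primary. A flat local extension $T\to T'$ for which $mT'$ is the maximal ideal changes neither lengths nor socle dimensions. So we may assume that $T$ is complete and $k$ is infinite.

\begin{lem}\label{values}
\begin{enumerate}[\rm(a)]
\item The module $(0:_Hx_1)$ is the image of $F'=(0:_Fx_1)$, and $x_2$ acts surjectively on it.
\item There is a constant $\kappa$ such that $m^{\kappa(b+1)}H_{[b]}=0$ for all $b\ge0$.
\item If $n=2$, then $C_fW=0$.
\end{enumerate}
\end{lem}

{\it Proof:} (a) Suppose $x_1\xi=f\zeta$ in $F$. Write $\zeta=x_1\zeta'$; then $\xi-f\zeta'\in F'$. The module $F'$ is spanned by the $[\alpha]$ with $\alpha_1=0$, so $x_2F'=F'$.

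For (b) and (c), choose $z_1,\dots,z_{\rho(p)}\in T^n$ such that no nonzero form of degree $p$ over $k$ vanishes at all of their residues. The square matrix $(z_i^\gamma)_{|\gamma|=p}$ is invertible, so the values $f(z_i)$ generate $C_f$. Let $z$ be one of these vectors. Its residue is nonzero, so after a linear change of variables $z=(0,\dots,0,1)$. Then
$$f=f(z)x_n^p+g,\qquad g\in J=(x_1,\dots,x_{n-1}).$$

Let $|\alpha|=b$ and $\xi=[\alpha+p(b+1)\varepsilon_n]$. Since $J^{b+1}\xi=0$, we get
$$f(z)^{b+1}[\alpha]=(f-g)^{b+1}\xi\in fF.$$
So every $f(z_i)^{b+1}$ kills $H_{[b]}$. Therefore $C_f^{\rho(p)(b+1)}$ does too, which proves (b).

If $n=2$, then $f(z)F'=f(z)x_2^pF'=fF'$. By (a), $f(z)$ kills $(0:_Hx_1)$, which contains $W$. This proves (c). \qed

\begin{lem}\label{length}
Let $L(b)$ be the least $t$ with $m^tH_{[b]}=0$. Then
$$\ell(H_{[b]})\asymp b^{n+d-2}\qquad\text{and}\qquad L(b)\asymp b.$$
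\end{lem}

{\it Proof:} Put $\lambda(t)=\ell(T/m^t)$. Since $f\in mR$, multiplication by $f$ on $F/m^tF$ factors through $F/m^{t-1}F$. Hence, for $b,t\ge1$,
\begin{align*}
\ell(H_{[b]})&\ge\rho(b)\lambda(t)-\rho(b+p)\lambda(t-1)\\
&=\rho(b)\bigl(\lambda(t)-\lambda(t-1)\bigr)-\bigl(\rho(b+p)-\rho(b)\bigr)\lambda(t-1)\\
&\ge C_1b^{n-1}t^{d-1}-C_2b^{n-2}t^d,
\end{align*}
where the $C_i$ denote positive constants. Taking $t=\lfloor\epsilon b\rfloor$ for a small $\epsilon>0$ gives
\begin{equation}\label{lower}
\ell(H_{[b]})\ge C_3b^{n+d-2}\qquad(b\gg0).
\end{equation}

For an upper bound, let $M=R/(f,m^t)$, so that $H/m^tH=H^n_I(M)$. A composition series of $T/m^t$ induces a filtration of $M$ whose factors are graded cyclic modules $k[x]/J_i$ generated in degree zero. We have $H^n_I(k[x]/J_i)=0$ unless $J_i=0$, and the number of $i$ with $J_i=0$ is $\ell(M_{mR})$. Now $f$ lies in no minimal prime of $R$, so $(R/fR)_{mR}$ has dimension $d-1$. Thus $\ell(M_{mR})\le C_4t^{d-1}$. Since $H^n_I$ is right exact,
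\begin{equation}\label{upper}
\ell(H_{[b]}/m^tH_{[b]})\le C_4t^{d-1}\rho(b).
\end{equation}

Take $t=L(b)$ in \eqref{upper}. Comparison with \eqref{lower} gives $L(b)\ge C_5b$ for large $b$, and Lemma \ref{values}(b) gives $L(b)\le\kappa(b+1)$. Both assertions follow. \qed

\medskip
Question 2.2 of \cite{MV} asks when $W=\Hom_R(R/I,H)$ is finitely generated. The next result bounds its size from both sides.

\begin{prop}\label{hom}
Let $w(b)=\sum_{j\le b}\ell(W_{[j]})$. There are constants $c,C>0$ such that
$$c\,b^{d-1}\le w(b)\le Cb^{n+d-3}\qquad(b\gg0).$$
\end{prop}

{\it Proof:} Multiplication by the monomials of degree $i$ embeds the quotient $(0:_HI^{i+1})/(0:_HI^i)$ in a direct sum of $\rho(i)$ copies of $W$. Hence
$$\ell(H_{[b]})\le\sum_{i=0}^b\rho(i)\,\ell(W_{[b-i]})\le\rho(b)w(b).$$
The lower bound now follows from Lemma \ref{length}.

Let $h(b)$ be the length of $(0:_Hx_1)_{[b]}$. As $x_1$ is surjective on $H$, we have $h(b)=\ell(H_{[b]})-\ell(H_{[b-1]})$. By Lemma \ref{values}(a), $h(b)-h(b-1)$ is the length of $(0:_H(x_1,x_2))_{[b]}$, which contains $W_{[b]}$. So $h$ is nondecreasing and $w(b)\le h(b)$. Therefore
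$$b\,w(b)\le h(b+1)+\dots+h(2b)\le\ell(H_{[2b]}),$$
and Lemma \ref{length} gives the upper bound. \qed

\medskip
{\it Proof of Theorem \ref{general}:} (a) By Lemma \ref{values}(c), $W_{[b]}$ is a module over the Artinian ring $T/C_f$. It embeds in a direct sum of $\dim_kS_{[b]}$ copies of the injective hull of $k$ over that ring. Hence
$$s(b)\le w(b)\le\ell(T/C_f)\,s(b).$$
For $n=2$, Proposition \ref{hom} says that $w(b)\asymp b^{d-1}$.

\smallskip
(b) Let $A=R/fR$. The ring $A_{mR}$ has dimension one, and none of its minimal primes contains $m$. Choose $u\in m$ outside all of them. Put
$$\bar A=A/\Gamma_u(A),\qquad \bar H=H^n_I(\bar A),\qquad M=\bar A/u\bar A.$$
Since $\bar A_{mR}\ne0$, we have $\bar A/m\bar A=k[x]$. So $\bar H_{[b]}\ne0$ for all $b\ge0$.

We claim that some form $g\notin mR$ of positive degree kills $H^{n-1}_I(M)$. The module $M_{mR}$ has finite length, so for some $t$ the module $m^tM$ is killed by a form outside $mR$. Each $Q=m^iM/m^{i+1}M$ is a finitely generated graded $k[x]$-module. By local duality, $H^{n-1}_I(Q)$ is dual, up to a shift, to the finitely generated torsion module $\Ext^1_{k[x]}(Q,k[x])$. So it too is killed by a form outside $mR$. Let $g$ be the product of $x_1$ and these forms, for $m^tM$ and for $0\le i<t$. The long exact sequences show that $g$ kills $H^{n-1}_I(M)$, proving the claim.

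Since $u$ is regular on $\bar A$, the module $(0:_{\bar H}u)$ is a quotient of $H^{n-1}_I(M)$. Hence $g(0:_{\bar H}u)=0$. Let $\gamma=\deg g$. Let $\nu(b)$ and $\bar\nu(b)$ be the least exponents for which a power of $u$ kills $H_{[b]}$ and $\bar H_{[b]}$, respectively. Put $j=\bar\nu(b)\ge1$. If $u^j\bar H_{[b+\gamma]}=0$, then Lemma \ref{basic}(a) gives
$$u^{j-1}\bar H_{[b]}=g\,u^{j-1}\bar H_{[b+\gamma]}\subseteq g(0:_{\bar H}u)=0,$$
a contradiction. So $\bar\nu(b+\gamma)>\bar\nu(b)$.

Choose $q$ with $u^q\Gamma_u(A)=0$. Then $u^q$ kills the kernel of the surjection $H\to\bar H$, so $\bar\nu\le\nu\le\bar\nu+q$. It follows that $\nu(b+(q+1)\gamma)>\nu(b)$. By Lemma \ref{basic}(d), all gaps in $\Sigma$ are at most $(q+1)\gamma$.

\smallskip
(c) Here $T=k[[u_1,\dots,u_d]]$. The derivations $\partial_i=\partial/\partial u_i$ act coefficientwise on $R$ and on $F$. Renumbering, we may assume that $g=\partial_1f\notin mR$. The operator
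$$D=(\partial_1f)\partial_2-(\partial_2f)\partial_1$$
satisfies $Df=0$ and $Du_2=g$. It therefore induces maps $H_{[b+p]}\to H_{[b]}$.

Let $j\ge1$ be least with $u_2^jH_{[b]}=0$, and suppose that $u_2^jH_{[b+p]}=0$. For $\xi\in H_{[b+p]}$ we get
$$0=D(u_2^j\xi)=j\,u_2^{j-1}g\xi+u_2^jD\xi=j\,u_2^{j-1}g\xi.$$
Since $gH_{[b+p]}=H_{[b]}$ and $j$ is a unit, $u_2^{j-1}H_{[b]}=0$. This contradicts the choice of $j$. By Lemma \ref{basic}(d), $\Sigma$ meets $(b,b+p]$ for every $b\ge0$.

\smallskip
(d) The upper bound follows from $s(b)\le w(b)$ and Proposition \ref{hom}. Since $L(b)\asymp b$, there is an integer $K\ge2$ with $L(Kb)>L(b)$ for all large $b$. By Lemma \ref{basic}(d), $\Sigma$ meets every such interval $(b,Kb]$. This gives the lower bound. \qed

\section{Examples}

The first example shows that Theorem \ref{main} is optimal.

\begin{ex}
Let $c_1,\dots,c_d$ be a system of parameters for $T$, and let $f=c_1x_1^p+\dots+c_dx_d^p$, with $n=d$. Sorting the $[\alpha]$ by $\alpha$ modulo $p$ gives a decomposition $H=\bigoplus H^\tau$, where $\tau\in\{0,\dots,p-1\}^n$. Each $x_j$ permutes the indices $\tau$, and it is injective on $H^\tau$ when $\tau_j>0$. So $W$ lies in the summand with $\tau=0$. Together with Theorem \ref{precise}, this gives $\Sigma=p\NN$.

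Now let $T=k[[u,v]]$ and $f=ux_1^p+vx_2^p$. The part of that summand in $H_{[ap]}$ is the cokernel of the $(a+1)\times(a+2)$ bidiagonal matrix with entries $u,v$. By the Hilbert--Burch theorem it is $\Ext^2_T(T/m^{a+1},T)$. This is the Matlis dual of a cyclic module, so its socle is simple. Hence $s(b)=1+\lfloor b/p\rfloor$.
\end{ex}

For the remaining examples we dualize. Let $E$ be the injective hull of $k$ over $T$, and let
$$N=\{\eta\in E[x_1,\dots,x_n]\mid f\eta=0\}.$$
Then $N_b$ is the Matlis dual of $H_{[b]}$. Consequently $(N/IN)_b$ and $(N/PN)_b$ are the duals of $W_{[b]}$ and $S_{[b]}$. If $T=\CC[[u_1,\dots,u_d]]$, we take $E=\CC[y_1,\dots,y_d]$, with $u_i$ acting as $\partial/\partial y_i$.

The next example shows that the bound $p$ fails for general $m$-primary $C_f$.

\begin{ex}
Let $q\ge2$, let $T=k[[u^q,u^{q-1}v,\dots,v^q]]$, and let $f=\sum_{i=0}^qu^iv^{q-i}x_i$. Thus $p=1$ and $C_f=m$. We claim that
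$$\Sigma=\{0,\ 1,\ q+1,\ 2q+1,\ \dots\}.$$

We have $E=\bigoplus_{i\ge0}E_i$, where $E_i=H^1(\PP^1,\OO(-iq-2))$. Accordingly $N=\bigoplus N^i$ as a $k[x]$-module, with $N^0=k[x]$.

Let $X\subset\PP^1\times\PP^q$ be defined by $f$. It consists of the pairs of a point and a binary form of degree $q$ vanishing there. So $X\cong\PP^1\times\PP^{q-1}$, the projection $X\to\PP^q$ is finite, and $\OO_{\PP^q}(1)$ pulls back to $\OO(1,1)$.

Let $i\ge1$ and $j=(i-1)q+2$. The sequence
$$0\to\OO(-j-q,b)\xrightarrow{f}\OO(-j,b+1)\to\OO(-j,b+1)|_X\to0$$
on $\PP^1\times\PP^q$ gives
$$N^i_b=H^0\bigl(\PP^1\times\PP^{q-1},\OO(b+1-j,b+1)\bigr).$$
This is nonzero exactly when $b\ge j-1$. By the K\"unneth formula, $H^t(\OO(-t,j-t))=0$ for all $t\ge1$. Hence the direct image of $\OO(0,j)$ on $\PP^q$ is $0$-regular. By Mumford's theorem, the sections of the nonnegative twists of a $0$-regular sheaf are generated by its global sections. So $N^i$ is generated in the single degree $j-1=(i-1)q+1$, which proves the claim.
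\end{ex}

The exponent $n+d-3$ in Theorem \ref{general}(d) cannot be lowered.

\begin{ex}
Let $T=\CC[[u_1,\dots,u_d]]$ and $f=\sum u_ix_i$, with $n=d$. Let $N_{a,b}$ be the part of $N_b$ of degree $a$ in $y$. On $\CC[y,x]$, the element $f$ acts as $\sum x_i\,\partial/\partial y_i$. This is the raising operator of the usual $\mathfrak{sl}_2$-action, so $N_{a,b}=0$ for $a>b$. It follows that $N_{b,b}\cap PN=0$. Hence
$$\dim S_{[b]}\ge\dim N_{b,b}\ge\rho(b)^2-\rho(b-1)\rho(b+1).$$
The right side is a polynomial of degree $2d-4$ with positive leading coefficient. So $s(b)\asymp b^{2d-3}=b^{n+d-3}$.
\end{ex}

Finally, the lower bound $b^{d-1}$ holds for $W$ by Proposition \ref{hom}, and for $S$ when $n=2$. It does not hold for $S$ in general.

\begin{ex}
Let $T=\CC[[u_{ij}\mid1\le i\le j\le n]]$ and $f=\sum_{i\le j}u_{ij}x_ix_j$. The coefficients are a regular system of parameters, and $d=\binom{n+1}2$. We claim that $s(b)=O(b^n)$. Note that $n<d-1$ for $n\ge3$.

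Regard $y=(y_{ij})$ as a symmetric matrix and $x$ as a vector in $V=\CC^n$. Then $N_b$ consists of the polynomials $\eta(y,x)$ of degree $b$ in $x$ that are invariant under $y\mapsto y+txx^{\mathsf T}$.

Let $Y$ be the variety of isotropic $(n-1)$-planes in the symplectic space $V\oplus V^*$. Let $Y^\circ$ be the open set of planes that meet $V$ only in $0$. These are the planes
$$\{(y\varphi,\varphi)\mid\varphi\in V^*,\ \varphi(x)=0\},\qquad x\ne0.$$
Such a plane determines $x$ up to a scalar, and $y$ up to a multiple of $xx^{\mathsf T}$. On $Y^\circ$, the Pl\"ucker bundle $\OO_Y(1)$ is the pullback of $\OO(1)$ from the projective space of lines $\CC x$. Hence $N_b=H^0(Y^\circ,\OO_Y(b))$.

The variety $Y$ is smooth of dimension $\binom n2+2n-2$. A plane outside $Y^\circ$ is given by a line in $V$ and an isotropic $(n-2)$-plane in a symplectic space of dimension $2n-2$. These depend on $\binom n2+2n-4$ parameters, so $Y\setminus Y^\circ$ has codimension at least two. Thus $N_b=H^0(Y,\OO_Y(b))$. By the Borel--Weil theorem, this is the irreducible, self-dual $\operatorname{Sp}_{2n}$-module of highest weight $(b,\dots,b,0)$.

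The translations of $y$ form the unipotent radical of the stabilizer of $V$, and its Lie algebra acts through the $u_{ij}$. So $N_b/mN_b$ is the space of coinvariants of this radical. Its dual is the space of invariants, which is the irreducible $\operatorname{GL}_n$-module of highest weight $(b,\dots,b,0)$ and has dimension $\rho(b)$. Therefore $\dim S_{[b]}\le\rho(b)$, and $s(b)=O(b^n)$.
\end{ex}

Theorem \ref{main} and parts (b) and (c) of Theorem \ref{general} give positive answers to special cases of the following question, which we leave open.

\begin{ques}
Suppose that $d\ge2$ and $C_f$ is $m$-primary. Are the gaps in $\Sigma$ bounded by a constant depending on $T$ and $f$?
\end{ques}

\begin{thebibliography}{BRS}

\bibitem[BRS]{BRS} M. Brodmann, F. Rohrer and R. Sazeedeh, {\it Multiplicities of graded components of local cohomology modules}, J. Pure Appl. Algebra {\bf 197} (2005), 249--278.

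\bibitem[BS]{BS} M. Brodmann and R. Y. Sharp, {\it Local Cohomology: An Algebraic Introduction with Geometric Applications}, Cambridge University Press, 1998.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Affine duality and cofiniteness}, Invent. Math. {\bf 9} (1970), 145--164.

\bibitem[HS]{HS} M. Hellus and J. St\"uckrad, {\it Generalization of an example of Hartshorne concerning local cohomology}, arXiv:math/0703147.

\bibitem[HR]{HR} J. Herzog and A. Rahimi, {\it Bounds for the regularity of local cohomology of bigraded modules}, arXiv:1210.6616.

\bibitem[Hu]{Hu} C. Huneke, {\it Problems on local cohomology}, in Free Resolutions in Commutative Algebra and Algebraic Geometry (Sundance 90), Res. Notes Math. {\bf 2}, Jones and Bartlett, 1992, 93--108.

\bibitem[Ja]{Ja} M. Jahangiri, {\it Bass numbers of graded components of local cohomology modules}, arXiv:2605.11943.

\bibitem[Ka]{Ka} M. Katzman, {\it An example of an infinite set of associated primes of a local cohomology module}, J. Algebra {\bf 252} (2002), 161--166.

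\bibitem[KS]{KS} M. Katzman and R. Y. Sharp, {\it Some properties of top graded local cohomology modules}, arXiv:math/0209350.

\bibitem[Ma]{Ma} L. Ma, {\it Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

\bibitem[MV]{MV} T. Marley and J. C. Vassilev, {\it Local cohomology modules with infinite dimensional socles}, Proc. Amer. Math. Soc. {\bf 132} (2004), 3485--3490.

\bibitem[Ra]{Ra} A. Rahimi, {\it On the regularity of local cohomology of bigraded algebras}, arXiv:math/0505467.

\end{thebibliography}

\end{document}
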